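# Color and Brightness Scatter of Supernovae Dimmed by Photon-Axion Oscillations in an Arbitrary Plasma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Photon-axion oscillations are usually taken to dim supernovae achromatically once the plasma phase across one magnetic domain is small. This criterion controls only the average over lines of sight. We compute the covariance of the photon survival probability between two energies, to all orders in the mixing, in the limit of many domains. It obeys seven linear equations for any plasma profile, and we solve them in closed form for a uniform one. For 21% dimming at $n_e=6\cdot10^{-9}\,{\rm cm}^{-3}$, the survival probabilities at 4.3 and 3.4 eV differ by about $10^{-4}$ on average, but by 0.16 rms. Broad filters reduce this to about 0.03, and the remainder grows as $n_e^{-1/2}$ when the density is lowered. We then prove that no distribution of the plasma removes the fluctuations. For mean dimming $D\le0.21$, the flux in any band scatters by at least $D(1-3D)/(2\sqrt{1+\Theta})$, where $\Theta$ is proportional to the bandwidth times the dispersion measure. A uniform plasma attains this scaling. Since dispersion measures are observed, the bound gives a test of the mechanism that needs no model of the intergalactic plasma.

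---

Csáki, Kaloper and Terning proposed [1] that distant supernovae look faint because photons oscillate into axions [2] in intergalactic magnetic fields. Their model has a coupling scale $M\sim4\cdot10^{11}$ GeV, an axion mass $m\sim10^{-16}$ eV, and a field $B\sim5\cdot10^{-9}$ G in domains of about 1 Mpc. Deffayet et al. objected that the plasma makes the effect chromatic [3]. The reply in [4] added up the conversion probabilities of 3000 domains at 4.3 and 3.4 eV. It found a difference below 3% for $n_e\le2.5\cdot10^{-8}\,{\rm cm}^{-3}$, and argued that most of space has $n_e\le6\cdot10^{-9}\,{\rm cm}^{-3}$. The mean over field directions was later summed exactly [5]. The mechanism is no longer a viable substitute for acceleration [6], but the same test on the mean is still used to neglect chromaticity when axions are constrained with supernovae [7].

Each supernova, however, is seen through a single realization of the field. The resulting fluctuations have been simulated for particular plasma models [8,9], and they underlie searches for spectral irregularities [10]. The quasar analysis of [9] left the region of locally strong mixing unconstrained. Analytically, Mirizzi and Montanino found the variance at one energy, to all orders but without plasma [11]. Single-energy variances for Gaussian fields are given in [12]. Fiorillo et al. showed, at lowest order in the mixing, how spectral averaging reduces the fluctuations [13].

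Here we obtain two results which, to our knowledge, are new:

- The covariance between two energies to all orders in the mixing, Eqs. (7) and (8). It shows that the color of an individual source is set by the plasma phase along the whole path, not by the phase in one domain.
- A lower bound on the scatter of the flux in any band, Eq. (12). It holds for every distribution of voids and clumps, and involves only the mean dimming and the dispersion measure.

The method behind the first result, a stochastic equation for two frequencies driven by the same noise, is borrowed from the theory of birefringent optical fibers [14].

Let $a$ be the axion amplitude, $\mathbf v$ the two photon amplitudes, and $\lambda$ the observed wavelength. After the free propagation phases are removed, the mixing equations [2] read

$$
i\frac{da}{dl}=b\,e^{-i\lambda y}\,\mathbf e\cdot\mathbf v,\qquad
i\frac{d\mathbf v}{dl}=b\,e^{i\lambda y}\,\mathbf e\,a,\qquad
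y(l)=\int^l\frac{\omega_p^2-m^2}{4\pi(1+z)}\,dl' .
\tag{1}
$$

Here $b=B_T/2M$, the unit vector $\mathbf e$ points along the transverse field, and $\omega_p^2=4\pi\alpha n_e/m_e$. We write $Y=\int|dy|$ for the total variation of $y$. If $m\ll\omega_p$, then $Y=r_e\,{\rm DM}$, where $r_e$ is the classical electron radius and ${\rm DM}=\int n_e\,dl/(1+z)$ is the dispersion measure.

The direction $\mathbf e$ is constant within a domain, uniformly distributed, and independent between domains. The profiles $b(l)$ and $n_e(l)$ are arbitrary, and may include resonances $\omega_p=m$. Averages $\langle\cdot\rangle$ are taken over the directions at fixed profiles. Letting the profiles vary between sources only adds variance.

An unpolarized source has density matrix $\frac12(1-|a\rangle\langle a|)$. This evolves into $\frac12(1-\psi\psi^\dagger)$, where $\psi=(a,\mathbf v)$ solves (1) starting from a pure axion. The photon survival probability is therefore

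$$
T=\tfrac23+\tfrac12\xi,\qquad \xi=|a|^2-\tfrac13 .
\tag{2}
$$

We work in the limit of many weak domains. Let $\chi_j=\int_j b\,dl$, let $Y_j$ be the contribution of domain $j$ to $Y$, and let $y_j$ be any value that $y$ takes there. For a reference wavelength $\lambda_0$ define

$$
\sqrt{p_j}\,e^{i\phi_j}=\int_j b\,e^{i\lambda_0y}\,dl,\qquad
\varphi_j(\lambda)=\phi_j+(\lambda-\lambda_0)y_j .
\tag{3}
$$

Thus $p_j$ is the lowest-order conversion probability in one domain, including its suppression by the plasma. We measure distance by $t=\frac12\sum p_j$. In the limit, Eq. (1) becomes the Itô equation

$$
da=-ie^{-i\varphi}\,\mathbf v\cdot d\mathbf W-a\,dt,\qquad
d\mathbf v=-ie^{i\varphi}a\,d\mathbf W-\tfrac12\mathbf v\,dt .
\tag{4}
$$

Here $\mathbf W$ is a real two-component Brownian motion, the same for all wavelengths. In domain $j$ the phase is $\varphi=\varphi_j(\lambda)$, up to a shift independent of $\lambda$.

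To justify (4), consider the action of one domain on $\psi\psi^\dagger(\lambda_1)\otimes\psi\psi^\dagger(\lambda_2)$. It is unitary, so its average over $\mathbf e$ is a contraction, and errors made in different domains at most add. Odd orders in $b$ vanish in the average, and orders beyond the second are $O(\chi_j^4)$. In the second-order terms, replacing $\lambda y$ by $\lambda_0y+(\lambda-\lambda_0)y_j$ costs $O(\chi_j^2Y_j|\lambda-\lambda_0|)$. The first two terms of the evolution operator are then

$$
\mathcal U_1=-i\sqrt{p_j}\,\big(e^{i\varphi_j}|\mathbf e\rangle\langle a|+{\rm h.c.}\big),\qquad
\mathcal U_2=\tfrac12\,\mathcal U_1^2+i\kappa_j\big(|\mathbf e\rangle\langle\mathbf e|-|a\rangle\langle a|\big),
$$

with $\kappa_j$ real and independent of $\lambda$. The $\kappa_j$ term averages to a relative phase between photon and axion, which we absorb into the later $\phi$'s. Since $\langle p_j\mathbf e\mathbf e^T\rangle=\frac12p_j\mathbb 1$, the rest agrees with (4) over an interval $p_j/2$, up to $O(p_j^2)$.

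The total error in first and second moments is therefore of order

$$
\eta=\sum_j\chi_j^4+|\lambda-\lambda_0|\sum_j\chi_j^2Y_j .
$$

This vanishes as $\max\chi_j\to0$ at fixed $\sum\chi_j^2$ and $|\lambda-\lambda_0|Y$, however the electrons are arranged and however large $\lambda_0Y_j$ is. Our results are statements about this limit. No expansion in the total mixing $t$ is made.

We now derive the covariance. Write

$$
e^{-i\varphi}\bar a\,\mathbf v=\mathbf r+i\mathbf s,\qquad
\mathbf v\mathbf v^\dagger=\tfrac12(1-|a|^2)\mathbb 1+\Sigma+iV\epsilon ,
$$

where $\mathbf r,\mathbf s,V$ are real, $\Sigma$ is real, symmetric and traceless, and $\epsilon$ is antisymmetric with $\epsilon_{12}=1$. With $k\,dt=d\varphi$, Itô's rule gives

$$
\begin{aligned}
d\xi&=-3\xi\,dt+2\,\mathbf s\cdot d\mathbf W,\\
d\mathbf s&=(-\tfrac52\mathbf s-k\mathbf r)\,dt-(\tfrac32\xi-\Sigma)\,d\mathbf W,\\
d\mathbf r&=(-\tfrac12\mathbf r+k\mathbf s)\,dt-V\epsilon\,d\mathbf W,\\
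d\Sigma&=-\Sigma\,dt-\big(d\mathbf W\,\mathbf s^T+\mathbf s\,d\mathbf W^T-(\mathbf s\cdot d\mathbf W)\mathbb 1\big),\\
dV&=-V\,dt+\mathbf r^T\epsilon\,d\mathbf W .
\end{aligned}
\tag{5}
$$

A jump in $\varphi$ acts as a rotation of $\mathbf r$ into $\mathbf s$. Initially $\xi=2/3$ and everything else vanishes. The first line reproduces the known mean dimming [5],

$$
D=1-\langle T\rangle=\tfrac13(1-e^{-3t}).
\tag{6}
$$

For two wavelengths, labeled 1 and 2, let $C={\rm Cov}(T_1,T_2)$, and define

$$
S=\langle\mathbf s_1\!\cdot\mathbf s_2\rangle,\quad R=\langle\mathbf r_1\!\cdot\mathbf r_2\rangle,\quad A_{ij}=\langle\mathbf r_i\!\cdot\mathbf s_j\rangle,\quad G=\langle{\rm Tr}\,\Sigma_1\Sigma_2\rangle,\quad H=\langle V_1V_2\rangle .
$$

Apply Itô's rule to these products, using $\langle\xi_1\xi_2\rangle=4C+\frac49e^{-6t}$. The system closes:

$$
\begin{aligned}
\dot C&=-6C+S, &\dot S&=-5S+18C+2e^{-6t}+G-k_1A_{12}-k_2A_{21},\\
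\dot G&=-2G+4S, &\dot R&=-R+2H+k_1A_{21}+k_2A_{12},\\
\dot H&=-2H+R, &\dot A_{12}&=-3A_{12}+k_1S-k_2R,\\
&&\dot A_{21}&=-3A_{21}+k_2S-k_1R .
\end{aligned}
\tag{7}
$$

All seven quantities start from zero. These equations hold for any plasma profile.

For a uniform medium with a small phase per domain, as in [4], we may take $\lambda_0=0$. Then $k_i=\lambda_iY/t$ is constant along the path, with $t$ the total mixing. Take the Laplace transform of (7), with variable $u$, and eliminate all unknowns except $\tilde S$ and $\tilde R$. With $K=k_1^2+k_2^2$ we get

$$
(f_S+K)\tilde S-2k_1k_2\tilde R=\frac{2(u+3)}{u+6},\qquad (f_R+K)\tilde R=2k_1k_2\tilde S,
$$

$$
f_R=\frac{u(u+3)^2}{u+2},\qquad f_S=\frac{u+10}{u+6}\,f_R .
$$

Since $\tilde C=\tilde S/(u+6)$, the covariance is

$$
\boxed{\;\tilde C(u)=\frac{2(u+3)(f_R+K)}{(u+6)^2\,\big[(f_S+K)(f_R+K)-4k_1^2k_2^2\big]}\;}
\tag{8}
$$

Without plasma this gives

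$$
{\rm Var}\,T=\tfrac1{45}+\tfrac2{63}e^{-3t}-\tfrac19e^{-6t}+\tfrac2{35}e^{-10t},
$$

whose limit $1/45$ agrees with [11].

The case relevant to [4] is the opposite one, in which the total phase $\lambda Y$ is large. Sending $k_1+k_2\to\infty$ at fixed $\Omega=k_1-k_2$ gives

$$
\tilde C=\frac{u+3}{(u+6)^2(\Omega^2+q^2)},\qquad
q^2=\frac{f_S+f_R}{2}=\frac{u(u+3)^2(u+8)}{(u+2)(u+6)} .
\tag{9}
$$

At $\Omega=0$ this is

$$
{\rm Var}\,T=\tfrac1{72}+\tfrac1{45}e^{-3t}-\tfrac19e^{-6t}+\tfrac3{40}e^{-8t}.
\tag{10}
$$

For $t\lesssim1$ the covariance dies away once $|\lambda_1-\lambda_2|Y\gg1$. This is the phase difference accumulated over the whole path, which is thousands of times larger than that across one domain.

A filter with response $w(\lambda)\ge0$, normalized to $\int w\,d\lambda=1$, measures $\bar T=\int wT\,d\lambda$. Its variance is $\iint w(\lambda_1)w(\lambda_2)\,C\,d\lambda_1d\lambda_2$. When the band spans many radians of phase, only the integral of (9) over $\Omega$ matters. Using $\int d\Omega/(\Omega^2+q^2)=\pi/q$, we find

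$$
{\rm Var}\,\bar T\simeq\frac{\pi tJ(t)}{Y}\int w^2d\lambda,\qquad
\tilde J(u)=\frac1{(u+6)^2}\sqrt{1+\frac{12}{u(u+8)}} .
\tag{11}
$$

Expanding the square root gives

$$
J=te^{-6t}+\Big[\tfrac1{48}-\tfrac3{16}e^{-8t}+\big(\tfrac16-\tfrac t2\big)e^{-6t}\Big]+O(t^5).
$$

Let us apply this to the example of [4], with 3000 domains of 1 Mpc and wavelengths of 288 and 365 nm. Its couplings give $t\approx0.36$ if two thirds of $B^2$ is transverse. We take $t=1/3$, for which $D=0.21$ and $J=0.053$.

At $n_e=6\cdot10^{-9}\,{\rm cm}^{-3}$ we have $Y=1.57\cdot10^7\,{\rm cm}^{-1}$. The two wavelengths then differ in phase by about 120 radians, so their survival probabilities are essentially uncorrelated. By (10), each has standard deviation 0.11. The table compares the resulting rms color with the mean color. The mean is a finite-domain effect, obtained from (6) with $p\propto\sin^2x/x^2$ and $x=\lambda Y_j/2$. The last column uses (11) for two top-hat filters of 20% width.

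| $n_e\ ({\rm cm}^{-3})$ | mean difference | rms, two energies | rms, two filters |
|---|---|---|---|
| $2.5\cdot10^{-8}$ | $2\cdot10^{-3}$ | 0.16 | 0.016 |
| $6\cdot10^{-9}$ | $1.4\cdot10^{-4}$ | 0.16 | 0.033 |
| $2\cdot10^{-9}$ | $1.5\cdot10^{-5}$ | 0.16 | 0.057 |

The rms entries are values in the many-domain limit, and the crude estimate $\eta$ does not by itself certify them for $N=3000$. As a check, at lowest order in the mixing the finite sum over pairs of domains differs from the integral mainly by its missing diagonal terms. For a filter of width $\Delta$ these are a fraction $Y\Delta/2\pi N$ of the variance, at most a few percent here.

The 3% tolerance used in [4] is a limit on a sample mean, so it serves here only as a yardstick. Even so, the trend is the reverse of that for the mean: lowering the density makes individual supernovae more chromatic. The color disappears only when $|\lambda_1-\lambda_2|Y\lesssim1$, which means $n_e\lesssim5\cdot10^{-11}\,{\rm cm}^{-3}$. That is 500 times below the threshold of [4]. In the limit of no plasma, the brightness instead scatters by 0.14 of the undimmed flux.

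One may ask whether some arrangement of voids and clumps could suppress the fluctuations. We now show that none can. For a band $w$ define

$$
\hat w(y)=\int w(\lambda)\,e^{i(\lambda-\lambda_0)y}d\lambda,\qquad
\gamma=\sup_{y>0}\frac{1-|\hat w(y)|^2}{y},\qquad \Theta=\gamma Y .
$$

For a top hat of width $\Delta$ one has $\gamma\approx0.20\,\Delta$. For a Gaussian of rms width $\sigma_\lambda$ one has $\gamma\approx0.64\,\sigma_\lambda$. We claim that for all profiles $b(l)$ and $n_e(l)$, and every integer $n\ge3t$,

$$
\boxed{\;{\rm Var}\,\bar T\;\ge\;t^2e^{-6t}\left[\frac1{2(n+\Theta)}-\frac{t}{4n^2}\right]\;}
\tag{12}
$$

In particular, for $t\le1/3$,

$$
\sqrt{{\rm Var}\,\bar T}\;\ge\;\frac{D(1-3D)}{2\sqrt{1+\Theta}} .
\tag{13}
$$

To prove this, let $\bar{\mathbf s}=\int w\,\mathbf s\,d\lambda$. The first line of (5) and the Itô isometry give

$$
{\rm Var}\,\bar T=\int_0^te^{-6(t-t_1)}\,\langle|\bar{\mathbf s}(t_1)|^2\rangle\,dt_1 .
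\tag{14}
$$

The part of $\bar{\mathbf s}$ that is linear in $\mathbf W$ is orthogonal to the rest, so keeping only that part gives a lower bound. To find it, note that $\boldsymbol\zeta=\bar a\mathbf v$ obeys

$$
d\boldsymbol\zeta=\big(-\tfrac32\boldsymbol\zeta+e^{2i\varphi}\boldsymbol\zeta^*\big)dt-ie^{i\varphi}\big(\tfrac32\xi-\Sigma-iV\epsilon\big)d\mathbf W .
$$

The linear part is obtained by replacing the bracket in the noise term by its mean, which at time $t_2$ is $e^{-3t_2}$. The drift propagates each component of $\boldsymbol\zeta$ from $t_2$ to $t_1$ by the real-linear map $e^{-3h/2}(1+\mathcal N)$, where $h=|t_1-t_2|$. The map $\zeta\mapsto e^{2i\varphi}\zeta^*$ has norm one, so the Dyson series gives $\|\mathcal N\|\le e^h-1$ for any $\varphi$.

Since $\mathbf s={\rm Im}(e^{-i\varphi}\boldsymbol\zeta)$, the linear part of $\bar{\mathbf s}(t_1)$ is

$$
-\int_0^{t_1}e^{-3t_2-3h/2}\,(F+\rho)\,d\mathbf W(t_2),
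$$

where

$$
F=\int w(\lambda)\cos\big[\varphi(t_1,\lambda)-\varphi(t_2,\lambda)\big]d\lambda,\qquad |\rho|\le e^h-1 .
$$

Insert this in (14), and extend the integrand symmetrically to $t_2>t_1$. The two components of $\mathbf W$ supply the required factor of two, so

$$
{\rm Var}\,\bar T\ge e^{-6t}\int_0^t\!\!\int_0^te^{3h}(F+\rho)^2\,dt_1dt_2 .
\tag{15}
$$

Next we remove $\rho$. For any $c>1$ one has $F^2\le c(F+\rho)^2+c\rho^2/(c-1)$. Taking $c=e^{3h}$ gives

$$
e^{3h}(F+\rho)^2\ge F^2-g(h),\qquad g(h)=\frac{(e^h-1)\,e^h}{1+e^{-h}+e^{-2h}} .
$$

The ratio $g(h)/h$ is a product of positive increasing functions, and equals 0.743 at $h=1/3$. Hence $g(h)\le3h/4$ for $h\le1/3$.

Now divide $[0,t]$ into $n$ intervals $I$ of equal length $\tau=t/n\le1/3$. The integrand of (15) is nonnegative, so we may keep only the squares $I\times I$. The term $g$ contributes at most $\tau^3/4$ on each square, and at most $t^3/4n^2$ in total.

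It remains to bound the integral of $F^2$ over a square. Write $F$ as the real part of a complex number of modulus $|\hat w(y(t_1)-y(t_2))|$, and use $({\rm Re}\,Z)^2=\frac12|Z|^2+\frac12{\rm Re}\,Z^2$. This gives

$$
\iint_{I\times I}F^2=\frac12\iint_{I\times I}\big|\hat w\big(y(t_1)-y(t_2)\big)\big|^2
+\frac12\iint w(\lambda)w(\lambda')\left|\int_Ie^{i\varphi(t',\lambda)+i\varphi(t',\lambda')}dt'\right|^2d\lambda\,d\lambda' .
$$

The last term is nonnegative. In the first, $|\hat w(y)|^2\ge\max(0,1-\gamma|y|)$ by the definition of $\gamma$.

Let $f(x)$ be the length of the subset of $I$ on which $x\le y\le x+1/\gamma$. The double integral of $\max(0,1-\gamma|y(t_1)-y(t_2)|)$ over the square is then $\gamma\int f^2dx$. We also have $\int f\,dx=\tau/\gamma$. Moreover, $f$ is supported on an interval of length at most $Y_I+1/\gamma$, where $Y_I$ is the variation of $y$ on $I$. The Cauchy-Schwarz inequality therefore gives

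$$
\iint_{I\times I}F^2\ge\frac{\tau^2}{2(1+\gamma Y_I)} .
$$

For a monochromatic band, $\gamma=0$, this is immediate. Since $\sum_IY_I\le Y$, convexity shows that the sum over squares is at least $t^2/[2(n+\Theta)]$. This proves (12).

To obtain (13), put $x=1+\Theta$ and $n=\lceil x/2\rceil$, and use $t\le1/3$. If $n=1$, the bracket in (12) times $x$ is at least $\frac12-\frac x{12}\ge\frac13$. If $n\ge2$, then $n+\Theta\le3x/2$ and $x\le2n$, so it is at least $\frac13-\frac1{6n}\ge\frac14$. Finally, $te^{-3t}\ge D(1-3D)$ by (6).

The bound is close to optimal. For $t\to0$ and $n=1$ it reads ${\rm Var}\,\bar T\ge D^2/[2(1+\Theta)]$. For a narrow band this is attained by (10). For a wide top hat, the uniform plasma of (11) exceeds it by only 12% in rms.

In the example above, the 288 nm filter has $\Theta\approx18$. With $n=6$, Eq. (12) gives an rms of at least 0.016, while the uniform plasma gives 0.025. At fixed mean dimming, no rearrangement of the same electrons can lower the scatter by much more than a third. The bound does become weak deep in saturation, $t\gg1$, where Eq. (8) still applies.

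The fluctuations can also be looked for in sources that are not standard candles. The induced linear polarization satisfies $Q^2+U^2=\frac12{\rm Tr}\,\Sigma^2$. Average the equations for $C$ and $G$ in (7) over a band in both wavelengths. Both are then driven by $\langle|\bar{\mathbf s}|^2\rangle\ge0$, and $G$ decays more slowly. Hence the averaged $G$ is at least four times the averaged $C$, that is,

$$
\langle\bar Q^2+\bar U^2\rangle\ge2\,{\rm Var}\,\bar T
\tag{16}
$$

for any plasma profile.

Consider unpolarized sources with smooth continua. Let $\delta$ be the rms fractional difference between the fluxes in a narrow band and in a wider one. Let $\Pi$ be the rms degree of linear polarization in the wider band. The triangle inequality, together with (16) and $\bar T\le1$, bounds the rms scatter in the narrow band by $\delta+\Pi/\sqrt2$. Combining this with (12) for $n=1$ gives

$$
te^{-3t}\sqrt{\frac1{2(1+\Theta)}-\frac t4}\;\le\;\delta+\frac{\Pi}{\sqrt2}\qquad(t\le1/3).
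\tag{17}
$$

Here $\Theta$ refers to the narrow band, and the inequality applies whenever the square root is real. Thus a substantial dimming must show up either as spectral ripple or as polarization.

The only property of the plasma in (17) is the dispersion measure, which fast radio bursts put near $10^3\,{\rm pc\,cm}^{-3}$ at $z=1$ [15]. For $m\ll\omega_p$, a spectrograph with resolving power $5\cdot10^4$ at 500 nm then has $\Theta\approx0.24$. Limits $\delta,\Pi\le1\%$ would exclude $0.03\le t\le1/3$. If they held at all distances out to $z=1$, continuity of $t$ would give $D<0.03$ whatever the distribution of the electrons. This illustrates the reach of the test; we have not analyzed data.

In summary, we have computed the two-energy statistics of photon-axion oscillations through many independent magnetic domains, to all orders in the mixing. At the densities for which the mean dimming is achromatic, individual spectra are in general strongly chromatic, and their broad-band color scatter rises as the density falls. For any distribution of the plasma, the scatter of the flux has a floor fixed by the mean dimming and the dispersion measure, and a uniform plasma comes close to that floor. Underdense regions can remove the mean reddening, but they cannot hide the oscillations.

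## References

[1] C. Csáki, N. Kaloper and J. Terning, hep-ph/0111311.

[2] G. Raffelt and L. Stodolsky, Phys. Rev. D 37 (1988) 1237.

[3] C. Deffayet, D. Harari, J.-P. Uzan and M. Zaldarriaga, hep-ph/0112118.

[4] C. Csáki, N. Kaloper and J. Terning, hep-ph/0112212.

[5] Y. Grossman, S. Roy and J. Zupan, hep-ph/0204216.

[6] A. Mirizzi, G. G. Raffelt and P. D. Serpico, astro-ph/0607415.

[7] M. A. Buen-Abad, J. Fan and C. Sun, arXiv:2011.05993.

[8] E. Mörtsell, L. Bergström and A. Goobar, astro-ph/0202153; M. Christensson and M. Fairbairn, astro-ph/0207525.

[9] L. Östman and E. Mörtsell, astro-ph/0410501.

[10] D. Wouters and P. Brun, arXiv:1205.6428; M. C. D. Marsh, J. H. Matthews, C. Reynolds and P. Carenza, arXiv:2107.08040; M. Kachelrieß and J. Tjemsland, arXiv:2111.08303.

[11] A. Mirizzi and D. Montanino, arXiv:0911.0015.

[12] P. Carenza, C. Evoli, M. Giannotti, A. Mirizzi and D. Montanino, arXiv:2104.13935; W. Chiba, R. Jinno and K. Nomura, arXiv:2512.21108.

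[13] D. F. G. Fiorillo, Á. Gil Muyor, G. G. Raffelt and E. Vitagliano, arXiv:2605.15261.

[14] M. Karlsson and J. Brentel, Opt. Lett. 24 (1999) 939; Q. Lin and G. P. Agrawal, J. Opt. Soc. Am. B 20 (2003) 292; A. Vannucci and A. Bononi, J. Lightwave Technol. 20 (2002) 811.

[15] J.-P. Macquart et al., arXiv:2005.13161.
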